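\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[numbers]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\swapping}{\textsc{Swapping}\xspace}
\newcommand{\Update}{\textsc{Update}\xspace}

\title{A Short Proof for Fully Dynamic\\ Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

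\begin{abstract}
D\"utting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam showed how to maintain a $4$-approximation for monotone submodular maximization over a matroid of rank $k$, under insertions and deletions, with $\tilde O(k^2)$ oracle calls per update. We give a short, self-contained proof of their theorem. We keep the available elements in random order and maintain the run of the swapping algorithm on that order. The factor $4$ comes from integrating two cardinality bounds, and the update time from a symmetry of the random order. The proof gives a better update time, and one further lemma removes its dependence on the numerical range of the function while keeping the factor $4$.
\end{abstract}

\section{Introduction}

Choosing a small representative subset of a large collection is often modeled by maximizing a monotone submodular function, with a matroid describing which subsets are allowed. The problem is well understood when the collection is given in advance \citep{CCPV11}. When elements keep arriving and leaving, we would like to repair the solution after each change while looking at only a small part of the data.

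The first efficient algorithms for this fully dynamic problem are due to \citet{DFLNZ23} and, concurrently, \citet{BBGHJM24}. Let $k$ be the rank of the matroid, $n$ the number of insertions, and $\Delta$ the ratio between the largest and the smallest positive marginal value. The main theorem of \citep{DFLNZ23} (Theorem~6.1 of the May 2023 arXiv version) gives a solution that is always a $4$-approximation, with expected amortized update time
\begin{equation}\label{eq:old}
O(k^2\log k\,\log^2\Delta\,\log^2 n).
\end{equation}
Its corollary removes $\Delta$ at the price of a factor $4+O(\eps)$, with update time
\begin{equation}\label{eq:old-eps}
O\Big(\frac{k^2}{\eps}\log k\,\log^2 n\,\log^3\frac k\eps\Big).
\end{equation}

\paragraph{Our contribution.} We prove both statements, in the same model, for a single simpler algorithm. Its solution is always a $4$-approximation, and each update takes $O(k\log\Delta\log n)$ oracle calls in expectation, which implies \eqref{eq:old}. The appendix shows that the same algorithm takes $O(k^2\log^2 n)$ calls whatever $\Delta$ is, which implies \eqref{eq:old-eps} with no loss of $\eps$. We are not aware of an earlier bound of this kind for the exact factor $4$. The proofs use no outside results beyond the basic properties of matroid rank.

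\paragraph{Technical challenges.} Both earlier algorithms simulate the streaming algorithm \swapping \citep{CK15} with a structure whose state depends on the past, and much of their analysis is spent controlling that state. \citet{DFLNZ23} keep buffers at $\log n$ levels, reconstruct a stream that explains the current solution, and count rebuilds by epochs. Their factor $4$ rests on an imported lemma about acyclic exchange graphs. \citet{BBGHJM24} draw a fresh permutation at each rebuild. They then show that several invariants, including the conditional uniformity of every sampled element, survive both kinds of update. They also need a monotonicity property of the swap test, whose proof they describe as subtle.

\paragraph{Our techniques.} We avoid these steps in two ways. First, we never reshuffle. The state is a function of one uniformly random ordering of the available elements, so no distributional invariant has to be carried through a rebuild. The only probabilistic fact we need concerns a single static run (Lemma~\ref{lem:uniform}). Second, we state the swap test in terms of the span of all sufficiently heavy elements accepted so far. In this form monotonicity is immediate. Moreover, accepted elements whose weights are within a factor $2$ of each other are independent, and this fact serves both the approximation guarantee and the running time.

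Several ingredients are borrowed. The acceptance rule is that of \citet{CK15}, in the variant of \citep{DFLNZ23}, where the binary search for a swap also appears. The closest work is \citep{BBGHJM24}. From it we take the nested candidate pools, the rebuild by one scan with binary searches, and the cancellation between the size of a pool and the probability of being sampled from it. Maintaining a greedy run on a persistent random order, and storing when each element is eliminated, is familiar from dynamic maximal independent set \citep{CHK16,BDHSS19,CZ19}. Comparing sets one weight threshold at a time is the classical analysis of the matroid greedy algorithm \citep{Edmonds71}, and has been used in streaming by \citet{FLNSZ21}.

\paragraph{Additional related works.} For the factor $4+\eps$, better update times than our $\Delta$-free bound are known. The algorithm of \citep{BBGHJM24} takes $O(k\log k\log^3(k/\eps))$ calls. Recently, \citet{BGHJM26} obtained $\operatorname{poly}(\log n,1/\eps)$ amortized calls, with the approximation holding in expectation, by adding bucketing and batch sampling. For cardinality constraints, dynamic algorithms go back to \citep{LMNTZ20,Mon20}, and lower bounds are given in \citep{CP22}.

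\section{Preliminaries}

Let $f$ be a monotone submodular function on a finite ground set, with $f(\emptyset)=0$ and not identically zero. We write $X+e$ and $X-e$ for adding and removing an element, and $f(e\mid X)=f(X+e)-f(X)$. Let $\delta$ be the smallest positive value of $f(e\mid X)$, and let $\Delta=\max_e f(\{e\})/\delta$. Every positive marginal value lies in $[\delta,\Delta\delta]$. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

\paragraph{Matroid constraint.} Let $\cM$ be a matroid of rank $k$ on the same ground set. A set $X$ \emph{spans} $e$ if $\rk(X+e)=\rk(X)$, and it spans a set if it spans each of its elements. Spanning is transitive and is preserved when $X$ grows. An independent set spanned by $X$ has at most $|X|$ elements. A sequence is independent if and only if none of its elements is spanned by its predecessors.

\paragraph{Fully dynamic model.} Starting from the empty set, a stream of $n$ insertions and at most $n$ deletions is fixed before the algorithm makes its random choices. We write $V$ for the set of currently available elements, and $\OPT$ for the largest value of an independent subset of $V$. A $4$-approximation is an independent $S\subseteq V$ with $\OPT\le 4f(S)$. As in \citep{DFLNZ23}, running time is the number of calls to the value oracle of $f$ and the independence oracle of $\cM$.

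\section{The Algorithm}

We store $V$ as a list in uniformly random order. We first define a deterministic run on a list, and then explain how to keep it up to date.

\paragraph{Alive and dead elements.} A \emph{history} is a sequence $C$ of distinct elements, which we also treat as a set. The \emph{weight} $w(x)$ of $x\in C$ is its marginal value with respect to the elements before it, so the weights sum to $f(C)$. For $X\subseteq C$, let $X^t=\{x\in X: w(x)\ge t\}$. An element $e$ is \emph{alive} for $C$ if
\[
f(e\mid C)>0\qquad\text{and}\qquad C^{\,f(e\mid C)/2}\ \text{ does not span } e .
\]
Otherwise it is \emph{dead}. In particular, the elements of $C$ are dead for $C$.

\begin{observation}\label{obs:dead}
An element that is dead for $C$ is dead for every extension of $C$.
\end{observation}
\begin{proof}
As $C$ is extended, $f(e\mid C)$ can only decrease, and so $C^{\,f(e\mid C)/2}$ can only grow.
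\end{proof}

\paragraph{The run on a list.} Start from the empty history $C_0$. The \emph{pool} $R_i$ consists of the elements of the list that are alive for $C_i$. If it is nonempty, its first element is the next \emph{pivot} $x_{i+1}$, and we append it to $C_i$ to obtain $C_{i+1}$. By Observation~\ref{obs:dead},
\begin{equation}\label{eq:nested}
R_{i+1}\subseteq R_i-x_{i+1}.
\end{equation}
The run stops at the first index $m$ with $R_m=\emptyset$, and we set $R_i=\emptyset$ for $i>m$.

Along the run we build solutions $S_i\subseteq C_i$, starting from $S_0=\emptyset$. To obtain $S_i$, sort $S_{i-1}+x_i$ from heaviest to lightest, older pivots first in case of ties. If this set is dependent, drop the last element of its shortest dependent prefix. Binary search finds that prefix with $O(\log n)$ oracle calls. The output is $S_m$.

\begin{lemma}\label{lem:basis}
For every $i$, the set $S_i$ is independent, and $S_i^t$ spans $C_i^t$ for every $t>0$.
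\end{lemma}
\begin{proof}
Let $T=S_{i-1}+x_i$. By induction, $T^t$ spans $C_i^t$, so we are done if $T$ is independent. Otherwise, the dropped element $y$ is spanned by the elements sorted before it, which are at least as heavy. Hence $(T-y)^t$ spans $T^t$ for every $t$. Also, $\rk(T-y)=\rk(T)\ge|S_{i-1}|=|T-y|$, so $T-y$ is independent.
\end{proof}

Consequently, two oracle calls decide whether $e$ is alive for $C_i$: one to check that $f(e\mid C_i)>0$, and one to check that $S_i^{\,f(e\mid C_i)/2}+e$ is independent.

\paragraph{Handling insertions and deletions.} Besides the list, we store the pivots, their weights, the sets $S_i$, and for each $z\in V$ the number $d(z)$ of histories $C_0,\dots,C_m$ for which $z$ is alive. By Observation~\ref{obs:dead}, $d(z)$ can be found by binary search, and $R_i=\{z\in V: d(z)>i\}$. The routine \Update reads the pools off this formula, with no oracle calls. Initially the list is empty and $m=0$.

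\begin{algorithm}[H]
\caption{$\Update(e)$}
\begin{algorithmic}[1]
\IF{$e$ is being inserted}
  \STATE Put $e$ at a uniformly random position in the list
  \STATE Compute $d(e)$ by binary search over $C_0,\dots,C_m$
\ENDIF
\STATE $j\gets$ the smallest index such that $e$ is the first element of $R_j$, or $\infty$ if there is none
\STATE \textbf{if} $e$ is being deleted \textbf{then} remove it from the list
\IF{$j<\infty$}
  \STATE $R\gets R_j$, \ $m\gets j$ \hfill (the pivots after $x_j$ are discarded)
  \FOR{each $z\in R$, in list order}
    \IF{$z$ is alive for $C_m$}
      \STATE $m\gets m+1$, \ $x_m\gets z$, and compute $w(z)$ and $S_m$
    \ENDIF
    \STATE Compute $d(z)$ by binary search over $C_0,\dots,C_m$
  \ENDFOR
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:update}
After each update, the stored data are those of the run on the current list. If $j<\infty$, then the run on the list that contains $e$ has $x_{j+1}=e$ and $R_j\supseteq R$.
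\end{lemma}
\begin{proof}
Compare the runs on the lists with and without $e$. While their histories agree, their pools differ at most in $e$, so they take the same step unless $e$ is first in its pool. Thus the runs have the same pivots if $j=\infty$. Otherwise they share $C_j$, and the run with $e$ chooses $e$ next. This proves the second claim.

It remains to check the loop. Elements outside $R$ are dead for $C_j$, so they stay dead and their values $d$ remain correct. Each $z\in R$ is dead for the current history once its turn is over, so the value $d(z)$ computed then is final. For the same reason, an element that is alive at its turn is the first alive element of the list, and is the correct next pivot. When the loop ends, all elements are dead.
\end{proof}

\section{Approximation Guarantee}

Consider the run on any ordering of $V$, and write $C=C_m$ and $S=S_m$.

\begin{lemma}\label{lem:band}
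For every $t>0$, the set $A_t=\{x\in C: t\le w(x)\le 2t\}$ is independent.
\end{lemma}
\begin{proof}
A pivot $x\in A_t$ was alive when chosen, so the earlier pivots of weight at least $w(x)/2$ do not span it. Since $w(x)/2\le t$, these include all earlier elements of $A_t$.
\end{proof}

\begin{theorem}\label{thm:approx}
For every ordering of $V$, the set $S$ is a $4$-approximation.
\end{theorem}
\begin{proof}
Let $O\subseteq V$ be optimal, and for $t>0$ let $B_t=\{o\in O: f(o\mid C)\ge 2t\}$. All elements of $V$ are dead for $C$, so $C^t$ spans $B_t$. It also contains $A_t$. Both $A_t$ and $B_t$ are independent, so Lemma~\ref{lem:basis} gives
\[
|A_t|\le|S^t|\qquad\text{and}\qquad|B_t|\le|S^t| .
\]
Now integrate over $t$. A pivot $x$ lies in $A_t$ for an interval of length $w(x)/2$, and $o\in O$ lies in $B_t$ for an interval of length $f(o\mid C)/2$. By monotonicity and submodularity,
\[
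f(O)\le f(C)+\sum_{o\in O}f(o\mid C)
=2\int_0^\infty\big(|A_t|+|B_t|\big)\,dt
\le4\int_0^\infty|S^t|\,dt
=4\sum_{x\in S}w(x).
\]
Finally, $w(x)$ is at most the marginal value of $x$ with respect to the pivots in $S$ chosen before it, and these marginal values sum to $f(S)$.
\end{proof}

\section{Running Time Analysis}

We show that an update rescans, in expectation, no more elements than there are pivots.

\begin{observation}\label{obs:pivots}
Every run has $m\le k(1+\log_2\Delta)$ pivots.
\end{observation}
\begin{proof}
The weights lie in $[\delta,\Delta\delta]$, so the sets $A_t$ with $t=2^s\delta$ and $0\le s\le\lfloor\log_2\Delta\rfloor$ cover $C_m$. Each has at most $k$ elements by Lemma~\ref{lem:band}.
\end{proof}

\begin{lemma}\label{lem:uniform}
In the run on a uniformly random ordering of a fixed set, conditioned on any history $C_i$ with $R_i\ne\emptyset$, the pivot $x_{i+1}$ is uniform in $R_i$.
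\end{lemma}
\begin{proof}
Fix the values of $x_1,\dots,x_i$. They determine $R_0,\dots,R_i$. An ordering produces these pivots exactly when, for each $h<i$, the element $x_{h+1}$ precedes all of $R_h-x_{h+1}$. By \eqref{eq:nested}, each set $R_h-x_{h+1}$ contains $R_i$. Permuting the elements of $R_i$ among their positions therefore preserves the event, so each of them is equally likely to be first in $R_i$.
\end{proof}

\begin{lemma}\label{lem:cost}
Any fixed call $\Update(e)$ makes $O\big((1+\E{m})\log n\big)$ oracle calls in expectation, where $m$ is the number of pivots of the run on the list that contains $e$.
\end{lemma}
\begin{proof}
Computing $d(e)$ takes $O(\log n)$ calls, and so does each iteration of the loop. It thus suffices to show that $\E{|R|}\le\E{m}$, where $R=\emptyset$ if $j=\infty$.

Consider the list that contains $e$. Its set of elements is fixed by the stream. Its order is uniform, because this property is preserved by inserting at a uniform position and by deleting a fixed element. Lemmas~\ref{lem:update} and~\ref{lem:uniform}, applied to the run on this list, give
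\[
\E{|R|}\le\sum_{i\ge0}\E{|R_i|\cdot\mathbf 1\{x_{i+1}=e\}}
=\sum_{i\ge0}\Pr[e\in R_i]
\le\sum_{i\ge0}\Pr[m>i]=\E{m}.\qedhere
\]
\end{proof}

\section{Putting it Together}

Lemma~\ref{lem:update} and Theorem~\ref{thm:approx} give the approximation factor. Observation~\ref{obs:pivots} and Lemma~\ref{lem:cost} give the update time. The algorithm does not need to know $n$, $k$ or $\Delta$.

\begin{theorem}\label{thm:main}
There is a fully dynamic algorithm for monotone submodular maximization under a matroid constraint whose solution is a $4$-approximation after every update, for every outcome of its random choices. Each update takes $O(k\log\Delta\log n)$ oracle calls in expectation. In particular, the expected amortized running time is within the bound \eqref{eq:old}.
\end{theorem}

Appendix~\ref{app:Delta} shows that $\E{m}=O(k^2\log n)$ for every $f$. Using this bound in Lemma~\ref{lem:cost} gives the following strengthening of \eqref{eq:old-eps}.

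\begin{corollary}\label{cor:main}
The same algorithm maintains a $4$-approximation with $O(k^2\log^2 n)$ expected oracle calls per update, regardless of $\Delta$.
\end{corollary}

\section{Conclusions and Future Directions}

Once the random order is kept across updates, the cost of an update is governed by a static quantity: the number of elements that \swapping accepts on a random stream. We do not know whether its expectation is always $k\operatorname{polylog} n$. If it is, then the algorithm above already achieves the factor $4$ with update time nearly linear in $k$ and independent of $\Delta$.

\appendix

\section[Removing the dependence on Delta]{Removing the dependence on $\Delta$}
\label{app:Delta}

The following lemma is needed only for Corollary~\ref{cor:main}.

\begin{lemma}
The run on a uniformly random ordering of a fixed set of at most $n$ elements has $\E{m}=O(k^2\log n)$.
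\end{lemma}
\begin{proof}
Restrict the matroid to the given set, so that $k\le n$. If $k=0$ there are no pivots, so assume $k\ge1$. For $z\in R_i$, define
\[
a_i(z)=\rk\Big(C_i^{\,f(z\mid C_i)}\Big),\qquad\text{and let}\qquad
\Phi_i=\sum_{z\in R_i}\big(k-a_i(z)\big).
\]
Since $z$ is alive, $C_i^{\,f(z\mid C_i)}$ does not span it, and so $0\le a_i(z)\le k-1$. Hence $|R_i|\le\Phi_i\le k|R_i|$. As in Observation~\ref{obs:dead}, $a_i(z)$ is non-decreasing in $i$, so no term of the sum ever increases.

Condition on a history $C_i$ with $R_i\neq\emptyset$, and write $g(z)=f(z\mid C_i)$. Say that $x\in R_i$ \emph{pushes} $z\in R_i$ if $a_i(x)=a_i(z)$ and $g(x)\ge g(z)$, where $x=z$ is allowed. In that case the sets $C_i^{\,g(x)}\subseteq C_i^{\,g(z)}$ have equal rank, so they span the same elements, and $x$ is not one of them. If $x$ is the next pivot, it receives weight $g(x)\ge g(z)$, and therefore $\rk(C_{i+1}^{\,g(z)})=a_i(z)+1$. As $f(z\mid C_{i+1})\le g(z)$, either $a_{i+1}(z)>a_i(z)$ or $z$ leaves the pool. Either way, the contribution of $z$ to the potential drops by at least $1$.

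The function $a_i$ takes at most $k$ values. By Cauchy--Schwarz, at least $|R_i|^2/k$ ordered pairs $(x,z)$ have $a_i(x)=a_i(z)$, and in at least half of them $x$ pushes $z$. The next pivot is uniform in $R_i$ by Lemma~\ref{lem:uniform}, so
\[
\E{\Phi_i-\Phi_{i+1}\mid C_i}\ge\frac{|R_i|}{2k}\ge\frac{\Phi_i}{2k^2}.
\]
Once the run has stopped, the potential is $0$. Thus, for every $i$,
\[
\Pr[m>i]=\Pr[\Phi_i\ge1]\le\E{\Phi_i}\le kn\Big(1-\frac1{2k^2}\Big)^i .
\]
Bounding the first $\lceil2k^2\ln(kn)\rceil$ of these probabilities by $1$ and summing the geometric tail, we obtain $\E{m}\le\lceil2k^2\ln(kn)\rceil+2k^2=O(k^2\log n)$.
\end{proof}

\end{document}
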